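\documentclass{amsart}
\usepackage{amsmath,amssymb}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{theorem}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\diag}{diag}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title{Symmetry in the vanishing of Ext beyond AB rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huneke and Jorgensen proved that the eventual vanishing of $\Ext_R(M,N)$ is symmetric in $M$ and $N$ when $R$ is an AB ring. We prove the same symmetry for a new class of local Gorenstein rings of characteristic zero. The class contains rings which are not AB, so the converse of their theorem is false. We also construct a Gorenstein ring of codimension five, the least possible, over which symmetry fails, an AB ring which is not Ext-bounded, and an Artinian AB ring whose tensor square is not AB.
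\end{abstract}

\maketitle

\section*{Introduction}

Let $R$ be a commutative local Gorenstein ring. We call $R$ \emph{Ext-symmetric} if the following two conditions are equivalent for every pair of finitely generated $R$-modules $M$ and $N$:
\begin{enumerate}
\item $\Ext^i_R(M,N)=0$ for all $i\gg0$;
\item $\Ext^i_R(N,M)=0$ for all $i\gg0$.
\end{enumerate}

Avramov and Buchweitz \cite{AvBu} proved that complete intersections are Ext-symmetric. Huneke and Jorgensen call $R$ an \emph{AB ring} if there is an integer $n$ such that (1) always implies $\Ext^i_R(M,N)=0$ for all $i>n$. Their main theorem \cite[Theorem 4.1]{HJ} says that AB rings are Ext-symmetric. \c Sega \cite{S} proved that Gorenstein rings of codimension at most four are AB. Jorgensen and \c Sega \cite{JS1} showed that the codimension five rings $A_\alpha$ of Gasharov and Peeva \cite{GP} are not AB when $\alpha$ has infinite order, and in \cite{JS2} they found Gorenstein rings of codimension six which are not Ext-symmetric.

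These results leave open the possibility that the Ext-symmetric rings are exactly the AB rings, and we know of no earlier example separating the two classes. Another consequence of the AB property, the depth formula, does characterize it among Gorenstein rings of positive dimension \cite[Theorem 1.2]{KLOT}.

In this paper we obtain symmetry without the AB property. We define a class of Artinian Gorenstein algebras, which we call \emph{triangular}, and prove the following (Theorem \ref{main}).

\medskip
\noindent\emph{If the quotient of $R$ by some regular sequence is a triangular algebra over a field of characteristic zero, then $R$ is Ext-symmetric.}
\medskip

For any field $k$ and any $\mathbf c=(c_1,\dots,c_s)\in k^s$ with $s\ge1$, the ring
\[
A(\mathbf c)=\frac{k[x,y,z_1,\dots,z_s,v]}
{\bigl(x^2,\ y^2,\ v^2,\ z_iv,\ z_iz_j\ (i\ne j),\ (y-c_ix)z_i,\ z_i^2-(y+c_ix)v\bigr)}
\]
is triangular, of codimension $s+3$. The Gasharov--Peeva ring $A_\alpha$ is $A(-\alpha,-1)$. We determine exactly which of these rings are AB and which are Ext-symmetric (Theorem \ref{family}). If the $c_i^2$ are all equal, then $A(\mathbf c)$ is AB. Otherwise the answer depends only on the field:
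\begin{enumerate}
\item if $k$ has characteristic zero, then $A(\mathbf c)$ is Ext-symmetric but not AB;
\item if $k$ is algebraic over a finite field, then $A(\mathbf c)$ is AB but not Ext-bounded;
\item for every other field, $A(\mathbf c)$ is not Ext-symmetric.
\end{enumerate}

By (1), the converse of the theorem of Huneke and Jorgensen fails in every codimension not covered by \cite{S}. It fails already for the rings of \cite{JS1}. By (3), the characteristic hypothesis in our theorem cannot be removed, and four is the largest codimension in which all Gorenstein rings are Ext-symmetric. Statement (2) gives a negative answer to Question 4 of \cite{HJ}, and Proposition \ref{tensor} gives a negative answer to Question 2. Their Questions 1 and 3 were settled in \cite{JS1} and by Lyle and Nasseh \cite{LN}, respectively.

The closest precedent for our argument is in \cite[Section 3]{JS1}. There symmetry is proved for one explicit $A_\alpha$-module against all others, by studying how the ranks of its differentials vary with the homological degree. To handle all pairs we show that vanishing of Ext over a triangular ring forces a module with bounded Betti numbers to appear. We then show that every such module has a complete resolution whose matrices satisfy a linear recurrence. The Skolem--Mahler--Lech theorem carries vanishing from one end of this resolution to the other. It allows finitely many exceptional degrees, and these account for the failure of the AB property.

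Section 1 collects what we need about complete resolutions and linear recurrences. Section 2 constructs recurrent resolutions over an arbitrary Artinian Gorenstein algebra. Triangular rings are introduced and studied in Section 3, and the main theorem is proved in Section 4. Section 5 contains the counterexamples, and Section 6 lists what remains open.

\section{Preliminaries}

Unless we say otherwise, $k$ is a field and $(R,\m)$ is an Artinian local Gorenstein $k$-algebra with residue field $k$. All $R$-modules are finitely generated. We write $\ell(M)$ for the length of $M$ and $b_n(M)$ for its $n$th Betti number. The functor $(-)^*=\Hom_R(-,R)$ is Matlis duality, so
\[
\Ext^i_R(M,N)\cong\Tor_i^R(M,N^*)^*\cong\Ext^i_R(N^*,M^*).
\]
If $R/I$ is a Gorenstein ring, then $(0:I)\cong(R/I)^*\cong R/I$.

\subsection*{Complete resolutions}
A \emph{complete resolution} of $M$ is an exact complex $T$ of finitely generated free modules, with differentials $d_n\colon T_n\to T_{n-1}$ for $n\in\Z$, which agrees in large degrees with a free resolution of $M$. Since $R$ is self-injective, $M$ and $\coker d_1$ are then isomorphic up to free summands.

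\begin{lemma}\label{tate}
Let $T$ be a complete resolution of $M$. For every module $N$ and all $i\ge1$,
\[
\Ext^i_R(M,N)\cong\HH_i(T\otimes_RN^*)^*,\qquad
\Ext^i_R(N,M)\cong\HH_{-i-1}(T\otimes_RN^*).
\]
If $\HH_n(T\otimes_RN^*)$ is zero for all $n\gg0$ but not for all $n\in\Z$, then $R$ is not AB.
\end{lemma}

\begin{proof}
We may take $M=\coker d_1$. The first isomorphism is Matlis duality. For the second, note that $T_{-1}\to T_{-2}\to\cdots$ is an injective resolution of $M$ and that $\Hom_R(N,T)\cong T\otimes_RN^*$. For the last assertion, shift $T$ so that the highest nonzero homology lies in any prescribed positive degree, and use the first isomorphism.
\end{proof}

\begin{remark}\label{two}
Let $C=k[\varepsilon]/(\varepsilon^2)$ be a quotient of $R$, and let $F$ be a complex of finitely generated free modules whose differentials have entries in $\m$. The differentials of $F\otimes_RC$ have the form $\varepsilon B_n$, where $B_n$ is a matrix over $k$, and
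\[
\ell(\HH_n(F\otimes_RC))=2\rank F_n-\rank B_n-\rank B_{n+1}.
\]
Thus $F\otimes_RC$ is exact in all large degrees if and only if $B_n$ is square and invertible for all $n\gg0$.
\end{remark}

\subsection*{Recurrent sequences}
Let $\sigma$ be the shift operator on sequences, $(\sigma f)_n=f_{n+1}$. A sequence $(f_n)_{n\in\Z}$ in a finite-dimensional $k$-vector space is \emph{recurrent} if its shifts span a finite-dimensional space. Equivalently, it is annihilated by a polynomial in $\sigma$ with nonzero constant term.

Periodic sequences are recurrent. So are sums, products and linear images of recurrent sequences, and their restrictions to residue classes. Because the recurrence can be run in both directions, a recurrent sequence which vanishes for all $n\gg0$, or for all $n\ll0$, is identically zero.

\begin{lemma}\label{rec}
Let $X$ be a finite-dimensional vector space, $(L_n)$ a periodic sequence of endomorphisms of $X$, and $(f_n)$ a recurrent sequence in $X$. Suppose that elements $\delta_n\in X$ satisfy $\delta_{n+1}=L_n\delta_n+f_n$ for all $n\gg0$. Then $(\delta_n)$ agrees with a recurrent sequence for all $n\gg0$.
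\end{lemma}

\begin{proof}
Let $m$ be a period of $(L_n)$. Iterating gives $\delta_{n+m}=L'_n\delta_n+f'_n$, where $L'_{n+m}=L'_n$ and $f'$ is recurrent. Choose a nonzero polynomial $P$ with $P(\sigma^m)f'=0$. Then $\gamma=P(\sigma^m)\delta$ satisfies $\gamma_{n+m}=L'_n\gamma_n$ for $n\gg0$.

Let $Q$ be the product of the characteristic polynomials of $L'_1,\dots,L'_m$. By Cayley--Hamilton, $Q(\sigma^m)P(\sigma^m)\delta$ vanishes for $n\gg0$. After dividing by a power of $\sigma$ we may assume that this operator has nonzero constant term. Now extend a tail of $\delta$ backwards by the recurrence.
\end{proof}

The Skolem--Mahler--Lech theorem \cite{L} states that if $\operatorname{char}k=0$ and $f$ is a recurrent sequence in $k$, then $\{n\ge0\mid f_n=0\}$ is the union of a finite set and finitely many infinite arithmetic progressions. We use it in the following form.

\begin{lemma}\label{sml}
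Suppose that $\operatorname{char}k=0$, and let $(B_n)_{n\in\Z}$ be a recurrent sequence of matrices over $k$. Then $n\mapsto\rank B_n$ agrees with a periodic function outside a finite subset of $\Z$.
\end{lemma}

\begin{proof}
Each minor $f_n$ of $B_n$ is recurrent. Apply the Skolem--Mahler--Lech theorem to all the sequences $f_n$ and $f_{-n}$. We obtain an integer $m\ge1$ such that, on each residue class modulo $m$ and in each of the two directions, every minor is either eventually zero or eventually nonzero. A minor which is eventually zero in one direction vanishes on the whole class. Hence on each class every minor is identically zero or has finitely many zeros. The rank is therefore constant on the class outside a finite set.
\end{proof}

\section{Recurrent Resolutions over Artinian Gorenstein Rings}

Over a complete intersection, a minimal free resolution with bounded Betti numbers is eventually periodic of period two \cite[Theorem 4.1]{E}. Over other Gorenstein rings this can fail \cite{GP}. In this section we give conditions under which periodicity over a quotient ring lifts to a linear recurrence.

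\begin{theorem}\label{lift}
Let $R=I_0\supseteq I_1\supseteq\dots\supseteq I_r=0$ be a chain of ideals and put $J=I_1$. Assume that $R/J$ is a complete intersection and that $JI_j\subseteq I_{j+1}$ for $0\le j<r$. Let $M$ be a module with bounded Betti numbers such that
\[
\Tor_n^R(M,I_j/I_{j+1})=0\qquad\text{for $0\le j<r$ and all $n\gg0$.}
\]
Then $M$ has a complete resolution $T$ in which all the $T_n$ have the same rank and the matrices of the differentials form a recurrent sequence.
\end{theorem}

\begin{proof}
Let $(F,d)$ be the minimal free resolution of $M$. By the hypothesis for $j=0$, a tail of $F/JF$ is a minimal free resolution over $R/J$ with bounded ranks. By Eisenbud's theorem it is eventually periodic of period two. In the periodic range the length of each free module is the sum of the lengths of the two syzygies, so the ranks have a constant value $b$.

We prove the following statement by induction on $j=1,\dots,r$.
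\begin{quote}
There are bases of the $F_n$ and a recurrent sequence $(D_n)_{n\in\Z}$ of $b\times b$ matrices over $R$ such that $D_{n+2}\equiv D_n$ modulo $J$ for all $n$, and $d_n\equiv D_n$ modulo $I_j$ for all $n\gg0$.
\end{quote}
For $j=1$, lift bases in which $F/JF$ is periodic, and lift its two matrices to $R$.

Assume the statement for some $j<r$. Let $X$ be the space of $b\times b$ matrices with entries in $I_j/I_{j+1}$. Since $JX=0$, left and right multiplication by $D_n$ on $X$ depend only on the parity of $n$. The hypothesis on Tor, applied column by column, gives
\begin{equation}\label{ker}
\{\xi\in X\mid D_n\xi=0\}=D_{n+1}X.
\end{equation}
Choose vector space complements $X=D_nX\oplus Y_n$ with $Y_{n+2}=Y_n$.

For $n\gg0$ let $\delta_n\in X$ be the class of $d_n-D_n$. Change the basis of each $F_n$ by a matrix $1+h_n$, where $h_n$ has entries in $I_j$. This does not alter $d_n$ modulo $I_j$. Since $I_j^2\subseteq I_{j+1}$, it replaces $\delta_n$ by
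\[
\delta_n+D_nh_n-h_{n-1}D_n .
\]
Choosing the $h_n$ one after another, we may therefore arrange that $\delta_n\in Y_n$ for all $n\gg0$.

The recurrent sequence $D_nD_{n+1}$ vanishes modulo $I_j$ for $n\gg0$, hence for all $n$. Its classes $o_n\in X$ form a recurrent sequence. The equation $d_nd_{n+1}=0$ gives
\[
D_n\delta_{n+1}=-\delta_nD_{n+1}-o_n\qquad(n\gg0).
\]
By \eqref{ker}, left multiplication by $D_n$ is injective on $Y_{n+1}$. Choose linear left inverses $\rho_n\colon X\to Y_{n+1}$ with $\rho_{n+2}=\rho_n$. Then
\[
\delta_{n+1}=-\rho_n(\delta_nD_{n+1})-\rho_n(o_n)\qquad(n\gg0).
\]
By Lemma \ref{rec}, $(\delta_n)$ eventually agrees with a recurrent sequence. Lift that sequence through a $k$-linear section of $I_j\to I_j/I_{j+1}$ and add it to $(D_n)$. This completes the induction.

For $j=r$ we have $d_n=D_n$ for all $n\gg0$. The recurrent sequence $D_nD_{n+1}$ is then identically zero, so the $D_n$ define a complex $T$ with $T_n=R^b$ for all $n\in\Z$. Each complex $T\otimes_RI_j/I_{j+1}$ is periodic and exact in large degrees, hence exact. It follows that $T$ is exact.
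\end{proof}

\begin{corollary}\label{pair}
In the situation of Theorem \ref{lift}, suppose that $\operatorname{char}k=0$, and let $N$ be any module. Then $\Ext^i_R(M,N)=0$ for all $i\gg0$ if and only if $\Ext^i_R(N,M)=0$ for all $i\gg0$.
\end{corollary}

\begin{proof}
The differentials of $T\otimes_RN^*$ form a recurrent sequence of $k$-linear endomorphisms of $(N^*)^b$. By Lemma \ref{sml}, the function $n\mapsto\ell(\HH_n(T\otimes_RN^*))$ agrees with a periodic function outside a finite set. So it vanishes for all $n\gg0$ exactly when it vanishes for all $n\ll0$. Now apply Lemma \ref{tate}.
\end{proof}

\section{Triangular Rings}

We now describe rings over which Corollary \ref{pair} accounts for all vanishing of Ext. Put
\[
\Lambda=k[x,y]/(x^2,y^2),\qquad C_c=\Lambda/(y-cx)\quad(c\in k).
\]
Each $C_c$ is a Gorenstein ring with basis $1,x$. Multiplication by $y-cx$ gives an exact sequence
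\[
0\to C_{-c}\to\Lambda\to C_c\to0 .
\]

\begin{definition}
The algebra $R$ is \emph{triangular} if there are elements $x,y\in\m$ and an ideal $J$ such that
\begin{enumerate}
\item $x^2=0$ and $\m^3\subseteq(x)$;
\item the classes of $x$ and $y$ identify $R/J$ with $\Lambda$;
\item $(0:J)\subseteq J$, and $J/(0:J)$ has a filtration by submodules with successive quotients $C_{c_1},\dots,C_{c_s}$, where $s\ge1$ and $c_i\in k$.
\end{enumerate}
\end{definition}

\begin{example}\label{ex}
Let $B$ be a nondegenerate symmetric bilinear form on $Z=k^s$, where $s\ge1$. Let $L$ be a self-adjoint endomorphism of $Z$ whose eigenvalues $c_1,\dots,c_s$ lie in $k$. Make $U=Z\otimes_kk[x]/(x^2)$ into a $\Lambda$-module by setting $yz=xLz$. Define a multiplication on the $\Lambda$-module $R=\Lambda\oplus U\oplus\Lambda v$ by
\[
Uv=0,\qquad v^2=0,\qquad zz'=\bigl(B(z,z')y+B(Lz,z')x\bigr)v\quad(z,z'\in Z).
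\]
The last rule extends to a symmetric $\Lambda$-bilinear map on $U$, because $y(zz')$ and $x((Lz)z')$ both equal $B(Lz,z')xyv$. All triple products of elements of $J=U\oplus\Lambda v$ vanish, so $R$ is a commutative associative $\Lambda$-algebra.

Multiplying first by $v$ and then by the elements of $Z$ shows that $(0:J)=\Lambda v$. Hence the socle of $R$ is spanned by $xyv$, and $R$ is Gorenstein. It is standard graded with Hilbert series
\[
1+(s+3)t+(s+3)t^2+t^3,
\]
so $\m^3=(xyv)$. A complete flag of $L$-invariant subspaces of $Z$ gives the required filtration of $J/(0:J)=U$. Thus $R$ is triangular.

For the standard form $B$ and $L=\diag(c_1,\dots,c_s)$ we obtain the ring $A(\mathbf c)$ of the introduction. Indeed, $A(\mathbf c)$ maps onto $R$ and is spanned by the $2s+8$ elements $1,x,y,xy,z_i,xz_i,v,xv,yv,xyv$.
\end{example}

For the rest of this section $R$ is triangular. We say that $x$ is \emph{exact} on a module $U$ if $(0:_Ux)=xU$, that is, if $U$ is free over $k[x]/(x^2)$.

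\begin{lemma}\label{chain}
There is a chain of ideals $R=R_0\supset R_1\supset\dots\supset R_{s+4}=0$ with successive quotients
\[
C_0,\ C_0,\ C_{c_1},\dots,C_{c_s},\ C_0,\ C_0 .
\]
The element $x$ is exact on every $R_i/R_j$ with $i\le j$. The ring $S=R/(x)$ is Gorenstein of embedding dimension $s+2$, and its maximal ideal $\n$ satisfies $\n^3=0$ and $\ell(\n^2)=1$.
\end{lemma}

\begin{proof}
Both $R/J$ and $(0:J)$ are isomorphic to $\Lambda$, which is an extension of $C_0$ by $C_0$. This gives the chain. Each $C_c$ is free of rank one over $k[x]/(x^2)$, so $x$ is exact on $R_i/R_j$ and $\ell(S)=s+4$.

In particular $S\cong(x)\subseteq R$ as $R$-modules, so $S$ has a simple socle. By definition $\n^3=0$. Since $\ell(\n)>1$, the ideal $\n$ is not the socle. Thus $\n^2$ is nonzero and equals the socle, and $\ell(\n/\n^2)=s+2$.
\end{proof}

The next proof compares growth rates of Betti numbers, a method used in \cite{S} and \cite{LM}. When $\m^4=0$ the result can also be deduced from the rationality theorem of Henriques and \c Sega \cite{HS}.

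\begin{proposition}\label{growth}
If $\Tor_n^R(M,N)=0$ for all $n\gg0$, then $M$ or $N$ has bounded Betti numbers.
\end{proposition}

\begin{proof}
Put $e=s+2\ge3$, and let $\lambda>1$ satisfy $\lambda+\lambda^{-1}=e$. We first show that the Betti numbers $b_n$ of an arbitrary module $M$ are either bounded or satisfy $b_n\ge\epsilon\lambda^n$ for some $\epsilon>0$ and all $n\gg0$.

Let $F$ be the minimal free resolution of $M$ and let $G=F/xF$, with differential $\partial$. The $R$-module $S$ has the free resolution $\cdots\xrightarrow{x}R\xrightarrow{x}R$. So for $n\ge1$ the module $\HH_n(G)\cong(0:_Mx)/xM$ has a length $h$ which does not depend on $n$. The module $\partial G_n$ is generated by $b_n$ elements, and $\n\,\partial G_n\subseteq\n^2G_{n-1}$. Hence $\ell(\partial G_n)\le b_n+b_{n-1}$, and
\[
h=(e+2)b_n-\ell(\partial G_n)-\ell(\partial G_{n+1})\ge eb_n-b_{n-1}-b_{n+1}.
\]
Put $a_n=b_n-h/(e-2)$ and $g_n=a_{n+1}-\lambda^{-1}a_n$. The inequality becomes $g_n\ge\lambda g_{n-1}$ for $n\ge1$. If all $g_n\le0$, then $a_n\le\max\{a_0,0\}$, so $b_n$ is bounded. If some $g_n>0$, the exponential lower bound follows from $b_{n+1}\ge g_n$.

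Next we give an upper bound. The Poincar\'e series of $k$ over $S$ is $1/(1-et+t^2)$ by \cite{LA}. Since $\Tor_j^R(k,S)\cong k$ for all $j\ge0$, the change of rings spectral sequence gives
\[
b_n(k)\le\sum_{i\le n}\dim_k\Tor_i^S(k,k)=O(\lambda^n).
\]
By induction on length, the Betti numbers of every $R$-module are $O(\lambda^n)$.

Now let $M$ and $N$ be as in the statement. Replacing $M$ by a syzygy, we may assume that $\Tor_n^R(M,N)=0$ for all $n>0$. The tensor product of their minimal resolutions is then a minimal resolution, so
\[
b_n(M\otimes_RN)=\sum_{i=0}^nb_i(M)\,b_{n-i}(N).
\]
If both modules had unbounded Betti numbers, this sum would be at least $\epsilon' n\lambda^n$ for some $\epsilon'>0$ and all $n\gg0$. That contradicts the upper bound.
\end{proof}

The key point is that the Tor hypothesis of Theorem \ref{lift} holds automatically.

\begin{proposition}\label{auto}
If $M$ has bounded Betti numbers, then for all $n\gg0$ we have $\Tor_n^R(M,\Lambda)=0$ and $\Tor_n^R(M,C_{c_i})=0$ for $1\le i\le s$.
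\end{proposition}

\begin{proof}
We begin with an observation on graded modules over a polynomial ring $k[\beta]$, where $\deg\beta=1$. Call such a module $K$ \emph{bounded} if the numbers $\dim_kK^n$ are bounded. Let $\Gamma K$ denote the submodule of elements killed by a power of $\beta$. We claim that a short exact sequence $0\to K'\to K\to K''\to0$ of bounded modules induces exact sequences
\begin{equation}\label{gamma}
0\to(\Gamma K')^n\to(\Gamma K)^n\to(\Gamma K'')^n\to0\qquad\text{for all }n\gg0.
\end{equation}
Only surjectivity needs proof. On the bounded module $K'/\Gamma K'$ the operator $\beta$ is injective, hence bijective from some degree $n_0$ on. Let $w\in K^n$, with $n\ge n_0$, map into $\Gamma K''$. Then $\beta^jw\in K'$ for some $j$, and there is $w'\in(K')^n$ with $\beta^jw-\beta^jw'\in\Gamma K'$. Thus $w-w'$ lies in $\Gamma K$ and has the same image as $w$. This proves the claim.

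For a module $U$ on which $x$ is exact, put
\[
K(U)=\bigoplus_{n\ge0}\Ext^n_R(M,U/xU).
\]
Let $\beta$ act on $K(U)$ as the connecting map of the exact sequence
\[
0\to U/xU\xrightarrow{\,x\,}U\to U/xU\to0 .
\]
Then $K(U)$ is bounded, because $M$ has bounded Betti numbers. Set $\tau_n(U)=\dim_k(\Gamma K(U))^n$.

A short exact sequence of modules on which $x$ is exact stays exact modulo $x$. It therefore gives a long exact sequence of the modules $K(-)$. The maps in this sequence commute with $\beta$, except that the connecting maps anticommute with it. Multiplying the $n$th connecting map by $(-1)^n$ makes all of them $k[\beta]$-linear. Applying \eqref{gamma} to their kernels and images, we see that the long exact sequence remains exact in large degrees after applying $\Gamma$.

We use this for the chain of Lemma \ref{chain}, with $U=R_1/R_{s+3}$. There are exact sequences
\[
K(C_0)^{n-1}\to K(R_1)^n\to K(R)^n,\qquad
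K(R_1)^n\to K(U)^n\to K(C_0)^{n+1}.
\]
For $n\ge1$ we have $\Ext^n_R(M,R)=0$, so $\beta$ is injective on $K(R)^n$. Thus $\tau_n(R)=0$ for $n\ge1$, and
\begin{equation}\label{upper}
\tau_n(U)\le\tau_{n-1}(C_0)+\tau_{n+1}(C_0)\qquad(n\gg0).
\end{equation}

The modules $R_1/xR_1$ and $R_{s+3}/xR_{s+3}$ embed in $S$ as ideals of colength one and of length one, respectively. Hence $U/xU\cong\n/\n^2$ is killed by $\m$. The filtration of $U$ by the $R_j/R_{s+3}$ therefore splits modulo $x$, and the corresponding long exact sequences break into short exact sequences of $k[\beta]$-modules. By \eqref{gamma},
\begin{equation}\label{middle}
\tau_n(U)=2\tau_n(C_0)+\sum_{i=1}^s\tau_n(C_{c_i})\qquad(n\gg0).
\end{equation}
Combining \eqref{upper} and \eqref{middle}, we get
\[
0\le\sum_{i=1}^s\tau_n(C_{c_i})\le\tau_{n-1}(C_0)-2\tau_n(C_0)+\tau_{n+1}(C_0)\qquad(n\gg0).
\]
So the bounded sequence of integers $\tau_n(C_0)$ is eventually convex, and hence eventually constant. It follows that $\tau_n(C_{c_i})=0$ for all $i$ and all $n\gg0$.

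Thus $\beta$ is injective in large degrees on the bounded module $K(C_{c_i})$, and so it is bijective in large degrees. By the definition of $\beta$, this gives $\Ext^n_R(M,C_{c_i})=0$ for $n\gg0$. Since $C_{c_i}^*\cong C_{c_i}$, we also have $\Tor_n^R(M,C_{c_i})=0$ for $n\gg0$.

It remains to treat $\Lambda$. Write the differentials of the minimal resolution of $M$ as $d_n\equiv xP_n+yQ_n$ modulo $J+\m^2$, where $P_n$ and $Q_n$ are matrices over $k$. Computing $d_nd_{n+1}$ over $\Lambda$ gives $P_nQ_{n+1}+Q_nP_{n+1}=0$. Hence
\[
(P_n+c_1Q_n)(P_{n+1}+c_1Q_{n+1})=(P_n-c_1Q_n)(P_{n+1}-c_1Q_{n+1}).
\]
By Remark \ref{two}, the factors on the left are square and invertible for $n\gg0$. So the same is true of the factors on the right, and $\Tor_n^R(M,C_{-c_1})=0$ for $n\gg0$. The sequence $0\to C_{-c_1}\to\Lambda\to C_{c_1}\to0$ finishes the proof.
\end{proof}

\section{Vanishing of Ext over Triangular Rings}

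We can now prove the main theorem. The ring in it may have any dimension.

\begin{theorem}\label{main}
Let $R$ be a local Gorenstein ring. Suppose that $R/(\mathbf f)$ is a triangular $k$-algebra for some regular sequence $\mathbf f$, possibly empty.
\begin{enumerate}
\item If $\operatorname{char}k=0$, then for all finitely generated $R$-modules $M$ and $N$,
\[
\Ext^i_R(M,N)=0\text{ for all }i\gg0
\iff
\Ext^i_R(N,M)=0\text{ for all }i\gg0 .
\]
\item If $k$ is algebraic over a finite field, then $R$ is an AB ring, and so the same equivalence holds.
\end{enumerate}
\end{theorem}

\begin{proof}
Ext-symmetry passes from $R/(\mathbf f)$ to $R$ by \cite[Proposition 2.4]{KLOT}, and the AB property does so by \cite[Proposition 3.2]{HJ}. We may therefore assume that $R$ is triangular.

Suppose that $\Ext^i_R(M,N)=0$ for all $i\gg0$. Then $\Tor_i^R(M,N^*)=0$ for all $i\gg0$, so $M$ or $N^*$ has bounded Betti numbers by Proposition \ref{growth}. Replacing $(M,N)$ by $(N^*,M^*)$ changes neither $\Ext_R(M,N)$ nor $\Ext_R(N,M)$. So we may assume that $M$ has bounded Betti numbers.

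(1) Refine $R\supset J\supset(0:J)\supset0$ to a chain of ideals with quotients $\Lambda,C_{c_1},\dots,C_{c_s},\Lambda$. All of these are killed by $J$, and $R/J=\Lambda$ is a complete intersection. By Proposition \ref{auto}, the hypotheses of Theorem \ref{lift} hold for $M$. Corollary \ref{pair} now gives $\Ext^i_R(N,M)=0$ for all $i\gg0$.

(2) We use a familiar counting argument; compare \cite[Theorem 4.1]{Ly}. Both $R$ and $M$ are obtained by extending scalars from a finite subfield of $k$. Over that subfield the syzygies of $M$ have bounded length, so they fall into finitely many isomorphism classes. Thus the minimal resolution of $M$ is eventually periodic, and $M$ has a periodic complete resolution. By Lemma \ref{tate}, $\Ext^i_R(M,N)=0$ for all $i>0$. Hence $R$ is AB, and \cite[Theorem 4.1]{HJ} applies.
\end{proof}

\section{Does Symmetry Imply the AB Property?}

Following \cite{HJ}, a \emph{gap of length $g$} in $\Ext_R(M,N)$ is a run of exactly $g$ consecutive zero modules between two nonzero ones. The ring is \emph{Ext-bounded} if the lengths of all gaps are bounded independently of $M$ and $N$. Ext-bounded Gorenstein rings are AB \cite[Theorem 3.3]{HJ}, so for Gorenstein rings
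\[
\text{Ext-bounded}\implies\text{AB}\implies\text{Ext-symmetric}.
\]
In this section we show that neither implication can be reversed.

\subsection*{A family of complete resolutions}
Let $R=A(\mathbf c)$ with $s\ge2$, and let
\[
N=R/(y,\ v,\ z_1-x,\ z_2-x,\ z_3,\dots,z_s)\cong k[x]/(x^2).
\]
Then $N^*\cong N$. The complexes below, and the use of a test module of length two, are modelled on \cite{GP} and \cite{JS1}. The difference is that the parameters now belong to the module, so they can be varied while the ring stays fixed.

Call an element $t$ of the algebraic closure $\bar k$ \emph{admissible} if $c_j^2t^2\ne1$ for all $j$. For such $t$ put
\[
q(t)=\frac{1-c_1^2t^2}{1-c_2^2t^2},\qquad r(t)=\frac{1-c_1t}{1+c_2t}.
\]
Both are nonzero.

\begin{lemma}\label{complex}
Let $t_1,\dots,t_m$ be admissible, and for $n\in\Z$ set
\[
\Delta_{2n}=1-\sum_{i=1}^mq(t_i)^n,\qquad
\Delta_{2n+1}=1-\sum_{i=1}^mr(t_i)\,q(t_i)^n .
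\]
There is an exact complex $T$ of finitely generated free $R$-modules such that $\HH_n(T\otimes_RN)\ne0$ if and only if $\Delta_n\Delta_{n+1}=0$.
\end{lemma}

\begin{proof}
Let $K=k(t_1,\dots,t_m)$, a finite extension of $k$. Define $f_{n,i},g_{n,i}\in K^\times$ for all $n\in\Z$ by $f_{0,i}=g_{0,i}=1$ and
\[
f_{n+1,i}=-\bigl(1-(-1)^nc_1t_i\bigr)f_{n,i},\qquad
g_{n+1,i}=-\bigl(1+(-1)^nc_2t_i\bigr)^{-1}g_{n,i}.
\]
Then $f_{2n,i}\,g_{2n,i}=q(t_i)^n$ and $f_{2n+1,i}\,g_{2n+1,i}=r(t_i)q(t_i)^n$. Let $T_n=(R\otimes_kK)^{m+1}$, which is a finitely generated free $R$-module, and let
\[
d_n=\begin{pmatrix}
x&f_{n,1}z_1&\cdots&f_{n,m}z_1\\
g_{n,1}z_2&x+(-1)^nt_1y&&0\\
\vdots&&\ddots&\\
g_{n,m}z_2&0&&x+(-1)^nt_my
\end{pmatrix}.
\]
Number the rows and columns from $0$. Since $yz_j=c_jxz_j$, for $i\ge1$ the $(0,i)$ and $(i,0)$ entries of $d_nd_{n+1}$ are
\[
\bigl(f_{n+1,i}+(1-(-1)^nc_1t_i)f_{n,i}\bigr)xz_1,\qquad
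\bigl(g_{n,i}+(1+(-1)^nc_2t_i)g_{n+1,i}\bigr)xz_2 ,
\]
and both are zero. The other entries vanish because $x^2=y^2=z_1z_2=0$. So $T$ is a complex.

The complex $T\otimes_R\Lambda$ is a direct sum of rank one complexes over $\Lambda\otimes_kK$ whose differentials are alternately $x+ty$ and $x-ty$, with $t\in\{0,t_1,\dots,t_m\}$. Each of these maps has rank two over $K$, so $T\otimes_R\Lambda$ is exact. The differentials of $T\otimes_RC_{c_j}$ are
\[
x\cdot\diag\bigl(1,\ 1+(-1)^nc_jt_1,\ \dots,\ 1+(-1)^nc_jt_m\bigr),
\]
so this complex is exact by admissibility. Since $R$ is filtered by copies of $\Lambda$ and the $C_{c_j}$, the complex $T$ is exact.

Finally, $d_n\otimes N$ is $x$ times a square matrix over $K$ with determinant $1-\sum_if_{n,i}g_{n,i}=\Delta_n$. The last assertion follows from Remark \ref{two}.
\end{proof}

\begin{theorem}\label{family}
Let $R=A(c_1,\dots,c_s)$. If $c_1^2=\dots=c_s^2$, then $R$ is an AB ring. Otherwise the following hold.
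\begin{enumerate}
\item If $\operatorname{char}k=0$, then $R$ is Ext-symmetric but not AB.
\item If $k$ is algebraic over a finite field, then $R$ is AB but not Ext-bounded.
\item If $\operatorname{char}k=p>0$ and $k$ is not algebraic over $\mathbb F_p$, then $R$ is not Ext-symmetric. More precisely, there are modules $M$ and $N$ with $\Ext^i_R(N,M)=0$ for all $i\gg0$ and $\Ext_R^{2p^j}(M,N)\ne0$ for all $j\ge0$.
\end{enumerate}
\end{theorem}

\begin{proof}
The first assertion is proved as in \cite{LN}, where the ring $A_1$ is treated. Put $\Lambda'=k[[x,y]]/(y^2-c_1^2x^2)$ and
\[
Q=\Lambda'\oplus\bigoplus_{i=1}^s\bigl(\Lambda'/(y-c_ix)\bigr)z_i\oplus\Lambda'v ,
\]
with the same products of the $z_i$ and $v$ as in $R$. These products are well defined because $(y-c_ix)(y+c_ix)=0$ in $\Lambda'$. The local ring $Q$ is finite and free over $k[[x]]$, and we have $Q/(x^2)=R$ and $Q/(x)=S$. By Lemma \ref{chain} and \cite[Theorem 3.5]{HJ}, the ring $S$ is AB. Two applications of \cite[Proposition 3.2]{HJ} show that $Q$ and $R$ are AB.

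Now assume, after renumbering, that $c_1^2\ne c_2^2$. The positive assertions in (1) and (2) follow from Example \ref{ex} and Theorem \ref{main}. The rational function $q(t)$ is not constant, so all but finitely many elements of $\bar k$ are values of $q$ at admissible points. In each case below we choose such values, take $T$ from Lemma \ref{complex}, and put $M=\coker d_1$.

(1) Take $m=1$, and choose $t_1$ so that $q(t_1)$ is not a root of unity. Then $\Delta_0=0$, no other $\Delta_n$ with $n$ even is zero, and at most one $\Delta_n$ with $n$ odd is zero. Thus $T\otimes_RN$ has nonzero homology, but only in finitely many degrees. By Lemma \ref{tate}, $R$ is not AB.

(2) Take $m=1$, and let $w$ be the multiplicative order of $q(t_1)$. We can make $w$ arbitrarily large. The sequence $\Delta_n$ has period $2w$. In each period it has exactly one zero of even index and at most one of odd index. So it has consecutive zeros $0<n_1<n_2$ with $n_2-n_1\ge w$. By Lemma \ref{tate}, $\Ext^i_R(M,N)$ is nonzero for $i=n_1$ and $i=n_2-1$, and zero in between. This is a gap of length at least $w-2$.

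(3) We use Lech's example \cite{L} of the failure of the Skolem--Mahler--Lech theorem in characteristic $p$. Take $m=2$. Since $k$ has infinitely many elements transcendental over $\mathbb F_p$, we can choose such an element $\theta$, and admissible $t_1,t_2$, with $q(t_1)=\theta$ and $q(t_2)=1-\theta$. Then
\[
\Delta_{2n}=1-\theta^n-(1-\theta)^n
\]
vanishes whenever $n$ is a power of $p$.

Extend the $\theta$-adic absolute value of $\mathbb F_p(\theta)$ to $\bar k$. Then $|\theta|<1$ and $|1-\theta|=1$. As $n\to-\infty$, the term involving $\theta^n$ in each of $\Delta_{2n}$ and $\Delta_{2n+1}$ tends to infinity in absolute value, while the other terms stay bounded. Hence $\Delta_n\ne0$ for all $n\ll0$. Both claims now follow from Lemma \ref{tate}.
\end{proof}

\begin{corollary}
Let $d$ and $c$ be nonnegative integers. The following are equivalent:
\begin{enumerate}
\item every local Gorenstein ring of dimension $d$ and codimension $c$ is Ext-symmetric;
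\item every Ext-symmetric local Gorenstein ring of dimension $d$ and codimension $c$ is AB;
\item $c\le4$.
\end{enumerate}
\end{corollary}

\begin{proof}
If $c\le4$, then all the rings in question are AB by \cite{S}, and hence Ext-symmetric. For $c\ge5$, let $A=A(1,0,\dots,0)$ with $s=c-3$, and let $R=A[[X_1,\dots,X_d]]$. If $k=\mathbb Q$, then $R$ is Ext-symmetric by Theorem \ref{main}. The extension $A\to R$ is faithfully flat, so it preserves both vanishing and nonvanishing of each Ext module. By Theorem \ref{family}, $R$ is not AB when $k=\mathbb Q$, and it is not Ext-symmetric when $k=\mathbb F_p(\theta)$.
\end{proof}

\subsection*{Tensor products of AB rings}
Question 2 of \cite{HJ} asks whether the tensor product of two AB rings, essentially of finite type over a field, is locally AB. Theorem \ref{family} already gives a counterexample: over $\mathbb F_p$, tensor $A(1,0)$ with the field $\mathbb F_p(\theta)$. We close with a counterexample in which the residue field does not change.

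\begin{proposition}\label{tensor}
Let $S=\mathbb C[a,b,c]/(ab,\ ac,\ bc,\ a^2-b^2,\ a^2-c^2)$. Then $S$ is an AB ring, but $R=S\otimes_{\mathbb C}S$ is not.
\end{proposition}

\begin{proof}
The ring $S$ is Gorenstein with Hilbert series $1+3t+t^2$, so it is AB by \cite[Theorem 3.5]{HJ}. Let $q=(-3+\sqrt5)/2$. This is a root of the Hilbert series, and it is not a root of unity. Let $g$ be the automorphism of $S$ which multiplies forms of degree $j$ by $q^j$. Let $M$ and $N$ be the ring $S$, viewed as a quotient of $R$ by $u\otimes u'\mapsto uu'$ and by $u\otimes u'\mapsto u\,g(u')$, respectively. Then $N^*\cong N$.

By the bar resolution, $\Tor^R(M,N)$ is the homology of the twisted Hochschild complex. Its $n$th term is $S^{\otimes(n+1)}$, and its differential is
\begin{align*}
\partial(u_0\otimes\dots\otimes u_n)={}&\sum_{i=0}^{n-1}(-1)^iu_0\otimes\dots\otimes u_iu_{i+1}\otimes\dots\otimes u_n\\
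&+(-1)^ng(u_n)u_0\otimes u_1\otimes\dots\otimes u_{n-1}.
\end{align*}
It is a standard fact that $1-g^{\otimes(n+1)}$ is null-homotopic on this complex; see \cite{GJ}. Explicitly, put
\[
\rho(u_0\otimes\dots\otimes u_n)=(-1)^ng(u_n)\otimes u_0\otimes\dots\otimes u_{n-1},\qquad \iota(\xi)=1\otimes\xi .
\]
Then the operator $h$ given in degree $n$ by $(1-\rho)\iota(1+\rho+\dots+\rho^n)$ satisfies $\partial h+h\partial=1-\rho^{n+1}=1-g^{\otimes(n+1)}$. In internal degree $j>0$ this map is the nonzero scalar $1-q^j$. In internal degree zero the complex is the Hochschild complex of $\mathbb C$. Therefore $\Tor_n^R(M,N)=0$ for all $n>0$.

Put $w=a^2$ and
\[
\omega=1\otimes w+a\otimes a+b\otimes b+c\otimes c+w\otimes1\in R.
\]
We have $(u\otimes1)\omega=(1\otimes u)\omega$ for $u=a,b,c$, and $(w\otimes1)\omega=w\otimes w\ne0$. So $1\mapsto\omega$ defines an embedding $M\to R$. Choose a complete resolution $T$ with $\coker d_1=M$ and $T_{-1}=R$, in which $d_0$ induces this embedding.

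The image of $\omega$ in $N$ is $(q^2+3q+1)w=0$. Thus every map $T_{-1}\to N$ vanishes on $M$, and
\[
\HH_0(T\otimes_RN^*)^*\cong\HH^0(\Hom_R(T,N))\cong\Hom_R(M,N)\ne0 .
\]
Since $\HH_n(T\otimes_RN^*)=0$ for all $n>0$, Lemma \ref{tate} shows that $R$ is not AB.
\end{proof}

\section{Questions}

Theorem \ref{main} enlarges the known class of Ext-symmetric rings, but it does not characterize that class. The following questions are not settled here.

\begin{enumerate}
\item Is every Ext-symmetric ring of positive characteristic an AB ring?
\item Is every Gorenstein ring of codimension five which contains $\mathbb Q$ Ext-symmetric?
\item Is every AB ring which contains $\mathbb Q$ Ext-bounded?
\item If $R$ is Ext-symmetric, is $R[X]/(X^2)$ Ext-symmetric?
\end{enumerate}

\end{document}
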